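\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}{\Large\bf Equations of coincident root loci from rational Cherednik algebras}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the variety of binary forms of degree $n$ which are divisible by the $m$-th power of a form of degree $r$. For all $n$, $m$, $r$ we determine the reverse lexicographic initial ideal of this variety, its Hilbert function and the least degree of its equations. The answer is given in terms of loop erasure for walks on the integers. The proof is based on the restriction of Dunkl operators to parabolic strata of the symmetric group. The same method extends the Hajnal--Szemer\'edi theorem on equitable colourings from graphs to arbitrary polynomials.
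\end{abstract}

\section{Introduction}

Binary forms of degree $n$ whose roots have prescribed multiplicities make up a projective variety called a coincident root locus. The problem of finding its equations goes back to Cayley \cite{Cayley}. Its modern form, which asks for the ideal and the Hilbert function, was studied by Chipalkatti \cite{Chip} and by Kasatani, Miwa, Sergeev and Veselov \cite{KMSV}. Small cases were computed in \cite{LS}.

As far as we know, the answer has been available for the following series only. Weyman treated forms with one multiple root \cite{W1,W2}. The corresponding spaces of symmetric polynomials were described in \cite{FS,FJMM}. Forms with two double roots were treated in \cite{KMSV}, and forms with just two distinct roots by Abdesselam and Chipalkatti \cite{AC1,AC2}. The ideal of the variety of perfect powers, which was the subject of conjectures in \cite{AC3}, was determined recently by Raicu, Sam, Weyman and Yang \cite{RSWY}.

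In the present paper we solve the problem for the loci
$$
Z_r=\{Q^mR \mid \deg Q=r,\ \deg R=n-mr\}\subset \mathbb P^n
$$
with arbitrary $m\ge 2$ and $1\le r\le n/m$. They correspond to the partitions $(m^r,1^{n-mr})$. This family contains the forms with one multiple root, the perfect powers, and the forms with any given number of double roots. We attach a walk on $\Z$ to every monomial in the coefficients of the form. We prove that the monomial belongs to the initial ideal of $Z_r$ if and only if loop erasure removes fewer than $r$ cycles from the walk. This gives the $SL_2$-character of the ideal in every degree.

Our main tool is the observation of M.~Feigin \cite{F} that for special values of the parameter the Dunkl operators preserve the ideals of certain parabolic strata, so that Calogero--Moser operators can be restricted to these strata. In the space of roots $Z_r$ is such a stratum. The ideals of these strata were studied as modules over Cherednik algebras in \cite{Kas,Eno,ES,EGL}. The degree of an equation, however, is the degree of a symmetric polynomial in \emph{each} root, and it is not seen by the grading of these modules. We use the fact that Dunkl operators do not increase this degree, together with Dunkl's classification of singular polynomials \cite{D1,D2}.

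The plan of the paper is the following. In Section~\ref{sec2} we show that the parabolic ideals contain no polynomials of small degree in each variable. In Section~\ref{sec3} we introduce the walks and count them. In Section~\ref{sec4} we use the Calogero--Moser operators and their restrictions to bound the ideals from both sides. The main results are deduced in Section~\ref{sec5}. In Section~\ref{sec6} we give an application to equitable colourings.

\section{Parabolic ideals and polynomials of bounded degree}\label{sec2}

Fix $m\ge2$ and put $k=\lfloor n/m\rfloor$. Let $P=\C[x_1,\ldots,x_n]$ and $\Lambda=P^{S_n}$. Denote by $P_a\subset P$ the space of polynomials of degree at most $a$ in each variable. Let $X_r\subset\C^n$ be the set of points having $r$ disjoint groups of $m$ equal coordinates, and let $I_r$ be its ideal. Thus
$$
0=I_0\subset I_1\subset\ldots\subset I_k, \qquad I_r=P \ \mbox{ for } r>k.
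$$
Consider the Dunkl operators
$$
\nabla_i=\p_i-\frac1m\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j}.
$$
They commute, and together with $P$ and $S_n$ they generate the rational Cherednik algebra $H$. By \cite[Theorem 2 and Section 4.1]{F} \emph{every ideal $I_r$ is invariant under $H$}.

If $f\in P_a$ then $\nabla_if\in P_a$, and $\nabla_if$ has degree less than $a$ in $x_i$. Hence both $\nabla_i$ and $x_i\nabla_i$ preserve $P_a$.

A homogeneous polynomial of positive degree is called \emph{singular} if it is annihilated by all $\nabla_i$. For $1\le d\le k$ put
\begin{equation}\label{pd}
p_d=\left\lceil\frac{n-dm+1}{m-1}\right\rceil\ge k-d+1 .
\end{equation}
Let $\tau^d=(dm-1,m-1,\ldots,m-1,*)$ be the partition of $n$ with $p_d+1$ rows, the last one of length between $1$ and $m-1$. Let $\alpha^d$ be the decreasing vector in which $0$ occurs $\tau^d_1$ times and $d+i-2$ occurs $\tau^d_i$ times for $2\le i\le p_d+1$. Its largest entry is $d+p_d-1$.

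For the parameter $1/m$ Dunkl's classification \cite{D1,D2} reads as follows. \emph{The singular polynomials span a direct sum $\Sigma_1\oplus\ldots\oplus\Sigma_k$, where $\Sigma_d$ is an irreducible $S_n$-module of type $\tau^d$. It is generated by the nonsymmetric Jack polynomial with leading monomial $x^{\alpha^d}$.} In particular, $x^{\alpha^d}$ occurs in an element of $\Sigma_d$, and every exponent occurring in $\Sigma_d$ is dominated by $\alpha^d$ after sorting.

\begin{theorem}\label{bounded}
Let $k\ge1$. Then
$$
{\rm (i)}\quad I_k\cap P_{k-1}=0,\qquad\qquad {\rm (ii)}\quad I_k\cap P_k\cap\Lambda=0 .
$$
\end{theorem}
{\bf Proof.} (i) The space $I_k\cap P_{k-1}$ is graded, is invariant under $S_n$ and the $\nabla_i$, and contains no nonzero constants. If it is nonzero then its lowest component consists of singular polynomials, so it contains some $\Sigma_d$. This is impossible, since $d+p_d-1\ge k$ by (\ref{pd}).

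(ii) Suppose that $f$ is a nonzero homogeneous element of $I_k\cap P_k\cap\Lambda$ of the least possible degree. We claim first that
\begin{equation}\label{claim}
F\in Hf\cap\Lambda \mbox{ homogeneous},\quad \deg F\le\deg f\quad\Longrightarrow\quad F\in P_k .
\end{equation}
Consider the $S_n$-invariant operators
$$
T_{pq}=\sum_i x_i^{p-q}(x_i\nabla_i)^q\quad(p\ge q),\qquad
T_{pq}=\sum_i (x_i\nabla_i)^p\nabla_i^{q-p}\quad(p<q).
$$
The operator $T_{pq}$ has degree $p-q$, and it preserves $P_k$ when $p\le q$. Let $e$ be the symmetrizer of $S_n$. By the PBW theorem \cite{EG} the associated graded algebra of $eHe$ is $\C[x,\xi]^{S_n}$. By Weyl's theorem it is generated by the symbols $\sum_i x_i^p\xi_i^q$ of the $T_{pq}$. Hence $Hf\cap\Lambda=eHef$ is spanned by products of the $T_{pq}$ applied to $f$, where we may assume that the factors of negative degree are applied first. These factors annihilate $f$ by minimality. So only the factors of degree zero contribute to $F$, and (\ref{claim}) follows.

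Now let $b$ be the largest integer such that $\C[\nabla]_bf\ne0$, where $\C[\nabla]_b$ denotes the homogeneous polynomials of degree $b$ in the Dunkl operators. The space $\C[\nabla]_bf\subset I_k$ consists of singular polynomials, so it contains some $\Sigma_d$. Write $\tau=\tau^d$ and $\alpha=\alpha^d$. Let $\delta$ be the decreasing vector in which $i-1$ occurs $\tau_i$ times. The type $\tau$ occurs in $\C[\xi]_b$, so $\C[\xi]_b$ contains a nonzero polynomial which is antisymmetric in each column of a tableau of shape $\tau$. Therefore $b\ge|\delta|$.

The rearrangements of $\alpha$ and the rearrangements of $\delta$ are both labelled by the tabloids of shape $\tau$. The Specht polynomials of shape $\tau$ are combinations of monomials whose exponents are rearrangements of $\delta$. They span the unique submodule of type $\tau$ in the permutation module on tabloids. Extracting the terms whose exponents are rearrangements of $\alpha$ maps $\Sigma_d$ isomorphically onto this submodule. Choose a real orthonormal basis $h_1,h_2,\ldots$ of it, and let $g_1,g_2,\ldots$ be the corresponding basis of $\Sigma_d$. Then
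$$
F=\sum_i g_ih_i
$$
is a symmetric element of $Hf$ of degree $\deg f-b+|\delta|\le\deg f$.

Suppose that $\beta+\nu=\alpha+\delta$, where $x^\beta$ occurs in $g_i$ and $x^\nu$ occurs in $h_i$. We have $(\beta,\delta)\le(\alpha,\delta)$ and $(\nu,\delta)\le(\delta,\delta)$, so both are equalities and $\nu=\delta$. Thus the coefficient of $x^{\alpha+\delta}$ in $F$ is the sum of the squares of the coefficients of $x^\delta$ in the $h_i$, and it is positive. The largest entry of $\alpha+\delta$ equals $d-1+2p_d\ge 2k-d+1>k$. This contradicts (\ref{claim}), and the theorem is proved.

\section{Walks and loop erasure}\label{sec3}

We regard a word in the letters $U$, $D$ as a walk on $\Z$, where the step $U$ adds $1$ and the step $D$ subtracts $m$. The integers visited are called levels. A walk starts at $0$ unless stated otherwise.

A word $w$ with $n$ letters $U$ defines a partition $\la$ with $n$ parts, zeros allowed. Its parts are the numbers of letters $D$ preceding each $U$. In this way the words with $a$ letters $D$ correspond to the partitions with $\la_1\le a$. We put $|w|=|\la|$, and we denote by $\ell(\la)$ the number of nonzero parts. The steps $U$ start from the levels
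\begin{equation}\label{levels}
h_i(\la)=i-m\la_{n-i},\qquad i=0,\ldots,n-1 .
\end{equation}
If $w$ has $a$ letters $D$, and $Y$ is the sum of the levels from which they start, then
\begin{equation}\label{area}
|w|=an-Y-m\,a(a-1)/2 .
\end{equation}
Indeed, if a letter $D$ starts from the level $y$ and is preceded by $i$ letters $D$, then it is followed by $n-y-mi$ letters $U$.

A walk cannot skip a level on its way up. Hence every simple cycle has exactly one step $D$, and its levels form an interval of $m+1$ integers. It follows that a word
$$
\g=U^{n_0}DU^{n_1}D\ldots DU^{n_b},\qquad b\ge1,
$$
is self-avoiding if and only if
\begin{equation}\label{adm}
n_i+n_{i+1}<m,\qquad i=0,\ldots,b-1 .
\end{equation}
We call such words \emph{admissible}. An admissible word reaches its highest level $n_0$ just before the first $D$, and it stays at negative levels afterwards. It reaches its lowest level by the last $D$.

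Every word has a unique decomposition
\begin{equation}\label{erase}
w=L_0\,\sigma_1\,L_1\,\sigma_2\ldots\sigma_l\,L_l
\end{equation}
with the following properties. The letters $\sigma_i$ form a self-avoiding walk $\g=\sigma_1\ldots\sigma_l$ through levels $v_0,\ldots,v_l$. Each $L_i$ is a closed walk at $v_i$, possibly empty, which avoids $v_0,\ldots,v_{i-1}$. Thus $L_i$ ends at the last visit to $v_i$. The walk $\g$ is the \emph{loop erasure} of $w$: it is obtained by removing simple cycles as soon as they appear. The number of removed cycles is the total number of letters $D$ in $L_0,\ldots,L_l$.

Let $\la$ be a partition with $n$ parts. Represent it by a word with $a$ letters $D$, where $a\ge\la_1$ and $a>k$, and define
$$
\omega(\la)=\mbox{the number of cycles removed from this word.}
$$
The walk ends at the negative level $n-ma$, so its loop erasure contains a letter $D$ and is admissible. Appending a letter $D$ preserves (\ref{adm}). Hence $\omega(\la)$ does not depend on $a$. Clearly $0\le\omega(\la)\le k$.

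\begin{lemma}\label{count}
Let $\g=U^{n_0}D\ldots DU^{n_b}$ be admissible. Put $s=n_0+\ldots+n_b$ and $j(\g)=n_1+\ldots+n_{b-1}$. Let $\rho\ge0$ and $a=b+\rho$. Then
$$
\sum_w q^{|w|}=q^{|\g|+\rho(s-n_0)}\qbin{ma+\rho-j(\g)}{\rho},
$$
where the sum is over the words with loop erasure $\g$ and $\rho$ removed cycles.
\end{lemma}
{\bf Proof.} We use Viennot's bijection \cite{V}. For a self-avoiding path $\g$ in a directed graph it identifies the walks with loop erasure $\g$ with the heaps of simple cycles all of whose maximal pieces meet $\g$. The pieces of the heap are the removed cycles.

The levels of $\g$ range from $v_-=s-n_b-mb$ to $v_+=n_0$, and $v_+-v_-=mb-j(\g)$. An interval of $m+1$ integers meets $\g$ if and only if it meets $[v_-,v_+]$. Hence the straight path from $v_-$ to $v_+$ admits the same heaps as $\g$. This path is the only self-avoiding walk from $v_-$ to $v_+$, because an admissible word ends below its starting level. We obtain a bijection $w\mapsto w'$ from our words onto all the walks from $v_-$ to $v_+$ with $\rho$ steps $D$. These walks have $ma-j(\g)$ steps $U$, so $\sum q^{|w'|}$ is the $q$-binomial coefficient in the statement.

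Let $Y$ be the sum of the top levels of the $\rho$ cycles. Formula (\ref{area}) gives
\begin{align*}
|w|-|\g|&=\rho s+m\rho(\rho+1)/2-Y,\\
|w'|&=\rho n_0+m\rho(\rho+1)/2-Y .
\end{align*}
Thus $|w|=|\g|+\rho(s-n_0)+|w'|$, and the lemma follows.

\medskip

Letting $a\to\infty$ we obtain the following identity for partitions with $n$ parts:
\begin{equation}\label{affine}
\sum_{\omega(\la)=\rho}q^{|\la|}=\frac{1}{(1-q)\cdots(1-q^\rho)}\sum_{\omega(\g)=0}q^{|\g|+\rho\,\ell(\g)} .
\end{equation}
Here $\g$ runs over partitions with $n-m\rho$ parts.

\section{Calogero--Moser operators and leading monomials}\label{sec4}

Let $M_\la$ be the monomial symmetric polynomials. The \emph{leading exponent} of $f\in\Lambda$ is the lexicographically largest $\la$ such that $M_\la$ occurs in $f$.

The Cherednik operators $Y_i=x_i\nabla_i-\frac1m\sum_{j>i}s_{ij}$ commute. For $u\in\C$ consider
$$
S(u)=\prod_{i=1}^n(u-mY_i)\in H .
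$$
This element acts on $\Lambda$ as a differential operator. It is the Sekiguchi operator, which is the generating function for the integrals of the trigonometric Calogero--Moser system (see \cite{O} and \cite[Chapter VI]{M}). It is triangular with respect to the dominance order:
\begin{equation}\label{sek}
S(u)M_\la=\theta_\la(u)M_\la+\sum_{\mu<\la}c_{\la\mu}(u)M_\mu,\qquad
\theta_\la(u)=\prod_{i=0}^{n-1}\bigl(u+h_i(\la)\bigr).
\end{equation}
Since $S(u)\in H$, it preserves all the spaces $I_r\cap\Lambda$.

\subsection{Standard partitions}

We call a partition with $n$ parts \emph{$r$-standard} if it is not the leading exponent of an element of $I_r\cap\Lambda$ in $n$ variables. Every partition is $0$-standard, and an $r$-standard partition is $r'$-standard for $r'\le r$. The next lemma uses the duality between symmetric polynomials and currents from \cite{FS}.

\begin{lemma}\label{union}
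If $\la$ is $r$-standard and $\mu$ is $r'$-standard, then the partition $\la\cup\mu$ formed by all their parts is $(r+r')$-standard.
\end{lemma}
{\bf Proof.} Let $E=\C[y_0,y_1,\ldots]$ and $y(z)=\sum_j y_jz^j$. Pair $\Lambda$ with the degree $n$ part of $E$ so that the monomials $y_\la=y_{\la_1}\cdots y_{\la_n}$ are dual to the $M_\la$. Then
$$
\langle f,\,y(x_1)\cdots y(x_n)\rangle=f(x_1,\ldots,x_n).
$$
Hence the annihilator of $I_r\cap\Lambda$ is the degree $n$ part of $J^r$, where $J\subset E$ is the ideal generated by the coefficients of $y(z)^m$. All these spaces are graded by $|\la|$, with finite-dimensional components. So $\la$ is $r$-standard if and only if $y_\la$ is the lexicographically \emph{smallest} monomial of an element of $J^r$. The lexicographic order is compatible with the union of partitions, and $J^rJ^{r'}=J^{r+r'}$. The lemma follows.

\begin{prop}\label{lower}
Every partition $\la$ is $\omega(\la)$-standard.
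\end{prop}
{\bf Proof.} Consider the decomposition (\ref{erase}) of the word of $\la$, and let $U^{n_0}$ be the initial run of its loop erasure $\g$. We split the parts of $\la$ into groups, according to the position of the corresponding letters $U$:
\begin{itemize}
\item the parts coming from the initial piece $L_0UL_1\ldots UL_{n_0}$;
\item the parts coming from one closed walk $L_i$ with $i>n_0$;
\item single parts coming from the remaining letters $\sigma_i$.
\end{itemize}
By Lemma~\ref{union} it is enough to show that a group of the first or second kind is $d$-standard, where $d$ is the number of letters $D$ in the corresponding piece. We may assume that $d\ge1$.

The first group has $md+n_0$ parts, where $n_0<m$, and all of them are at most $d$. A symmetric polynomial with this leading exponent belongs to $P_d$. By Theorem~\ref{bounded}(ii) it does not belong to $I_d$.

Now consider $L_i$ with $i>n_0$. Suppose that the last step $D$ of $\g$ before $v_i$ starts from the level $v$. Then $v_i<v\le v_i+m$. The walk $L_i$ avoids $v$ and cannot skip it on the way up, so it stays below $v_i+m$. Let $b$ be the number of letters $D$ which precede $L_i$ in $w$. The group is the partition $\mu$ with $md$ parts given by the word $D^bL_i$. In this word $L_i$ is based at the level $-mb$. Therefore
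\begin{equation}\label{two}
\mu_1\le b+d,\qquad h_j(\mu)<-mb+m\quad\mbox{for all } j .
\end{equation}

Suppose that $\mu$ is the leading exponent of a homogeneous $f\in I_d\cap\Lambda$ in $md$ variables. Take $u$ generic, and project $f$ to the generalized eigenspace of $S(u)$ with the eigenvalue $\theta_\mu(u)$. The projector is a polynomial in $S(u)$. So the result still belongs to $I_d$, and by (\ref{sek}) it still has leading exponent $\mu$. We denote it by $f$ again.

Let $\eta$ be maximal in the dominance order among the exponents of $f$. By (\ref{sek}) we have $\theta_\eta(u)=\theta_\mu(u)$. As $u$ is generic, $\eta$ and $\mu$ have the same multiset of levels (\ref{levels}). In particular
$$
-m\eta_{md}=h_0(\eta)<-mb+m,
$$
so all parts of $\eta$ are at least $b$. The same then holds for all exponents of $f$. Thus $f=(x_1\cdots x_{md})^bf'$ for a polynomial $f'\in I_d\cap\Lambda$, and $f'\in P_d$ by (\ref{two}). This contradicts Theorem~\ref{bounded}(ii), and the proposition is proved.

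\subsection{Restriction to the stratum}

To bound the ideals from the other side we restrict $S(u)$ to the stratum $X_1$, following the method of \cite[Theorem 5]{F}. An inequality of the same shape as in the next lemma was obtained by Sergeev and Veselov \cite{SV} for generic values of the parameter. We need it at the special value $m$, where the condition on $\g$ is essential.

\begin{lemma}\label{hook}
Let $f$ be a symmetric polynomial in $n=m+s$ variables, and let
$$
\bar f(z,x)=f(z,\ldots,z,x_1,\ldots,x_s).
$$
Suppose that $\bar f\ne0$ has leading monomial $z^Nx^\g$ in the lexicographic order with $z>x_1>\ldots>x_s$. If $\omega(\g)=0$ then $N\ge\ell(\g)$.
\end{lemma}
{\bf Proof.} We may assume that $f$ is homogeneous. The differential operator $S(u)$ preserves $I_1\cap\Lambda$, which is the kernel of the map $f\mapsto\bar f$. So it descends to the image of this map. The field $\C(z,x)$ is algebraic over the field of fractions of the image. Hence there is a differential operator $\bar S$ with rational coefficients in $z,x$ such that
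$$
\overline{S(u)f}=\bar S\bar f\quad\mbox{for all } f\in\Lambda .
$$

Write $\bar S$ in terms of the Euler operators $z\p_z$, $x_i\p_i$, and expand its coefficients into Laurent series in the lexicographic order. We find an exponent $\beta$ and a nonzero polynomial $\chi$ with the following property. If $G$ is a polynomial whose leading monomial has exponent $\nu$ and coefficient $1$, then $\bar SG$ is $\chi(\nu)$ times the monomial with exponent $\nu+\beta$, plus lower terms.

We determine $\beta$ and $\chi$ by taking $f=M_\la$, where $\la=(p,\ldots,p,\kappa_1,\ldots,\kappa_s)$, $\kappa$ is any partition with $s$ parts, and $p>\kappa_1$. The leading term of $\bar M_\la$ is $z^{mp}x^\kappa$. For $\mu<\la$ all monomials of $\bar M_\mu$ are lower. So by (\ref{sek}) we have
$$
\bar S\bar M_\la=\theta_\la(u)z^{mp}x^\kappa+\mbox{lower terms}.
$$
The exponents $(mp,\kappa)$ are Zariski dense in $\C^{s+1}$. It follows that $\beta=0$ and
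$$
\chi(N,\kappa)=\prod_{i=0}^{s-1}\bigl(u+h_i(\kappa)\bigr)\prod_{j=0}^{m-1}(u+s-N+j)
$$
for all $N$ and $\kappa$.

Return to the polynomial $f$ from the statement. It is annihilated by $\prod_\eta(S(u)-\theta_\eta(u))$, where $\eta$ runs over the partitions of $\deg f$ with $n$ parts. Taking the coefficient of $z^Nx^\g$ in the restriction we get $\prod_\eta(\chi(N,\g)-\theta_\eta(u))=0$. This holds for all $u$. Hence for some $\eta$ there is an equality of multisets
\begin{equation}\label{multi}
\{h_i(\eta)\}=\{h_i(\g)\}\cup\{s-N,\ldots,s-N+m-1\}.
\end{equation}

Let $t=s-\ell(\g)\ge0$ and suppose that $N<\ell(\g)$, that is, $s-N>t$. The word of $\g$ is admissible and begins with $U^tD$, so all $h_i(\g)$ are less than $t$. Thus the right-hand side of (\ref{multi}) contains a number greater than $t$ but does not contain $t$. On the other hand, $h_0(\eta)\le0$ and $h_{i+1}(\eta)\le h_i(\eta)+1$, so the left-hand side cannot have this property. The lemma is proved.

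\begin{prop}\label{upper}
Let $0\le\rho\le k$. In every degree $d$ the dimension of $(I_{\rho+1}\cap\Lambda)/(I_\rho\cap\Lambda)$ is at most the number of partitions $\la$ with $n$ parts such that $|\la|=d$ and $\omega(\la)=\rho$.
\end{prop}
{\bf Proof.} Put $s=n-m\rho$. For $f\in I_{\rho+1}\cap\Lambda$ let $g(z_1,\ldots,z_\rho,x_1,\ldots,x_s)$ be obtained by substituting each $z_i$ for $m$ of the variables. The map $f\mapsto g$ has kernel $I_\rho\cap\Lambda$. So the required dimension is the number of leading monomials $z^\mu x^\g$ of degree $d$ of the polynomials $g$. Here we use the lexicographic order with $z_1>\ldots>z_\rho>x_1>\ldots>x_s$. By symmetry $\mu$ and $\g$ are partitions.

Since $f\in I_{\rho+1}$, the polynomial $g$ vanishes when $m$ of the variables $x_i$ coincide. The coefficient of $z^\mu$ in $g$ is therefore a symmetric element of the ideal $I_1$ in $s$ variables, and its leading exponent is $\g$. By Proposition~\ref{lower} we have $\omega(\g)=0$.

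If $\rho\ge1$, make the substitution for $z_1,\ldots,z_{\rho-1}$ only, and take the coefficient of $z_1^{\mu_1}\cdots z_{\rho-1}^{\mu_{\rho-1}}$. This is a symmetric polynomial in $m+s$ variables. Lemma~\ref{hook} applied to it gives $\mu_\rho\ge\ell(\g)$.

The generating function for the pairs $(\mu,\g)$ with these two properties is the right-hand side of (\ref{affine}). This proves the proposition.

\section{Ideals of coincident root loci}\label{sec5}

Write a binary form as $\sum_j(-1)^jt_jX^{n-j}Y^j$, and let ${\cal I}_r\subset\C[t_0,\ldots,t_n]$ be the homogeneous ideal of $Z_r$. We use the reverse lexicographic order. Of two monomials of the same degree, the larger one has the smaller exponent at the first of the variables $t_0,t_1,\ldots$ where the exponents differ.

To a monomial $t_{j_1}\cdots t_{j_a}$ we attach the word with $n$ letters $U$ and $a$ letters $D$ in which the letters $D$ are followed by $j_1,\ldots,j_a$ letters $U$. The partition $\la$ of this word is conjugate to $(j_1,\ldots,j_a)$. We denote the monomial by $t^{[\la]}$ and call $|\la|=j_1+\ldots+j_a$ its \emph{weight}.

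\begin{theorem}\label{main}
Let $1\le r\le k$. The leading exponents of the elements of $I_r\cap\Lambda$ are exactly the partitions $\la$ with $\omega(\la)<r$. The initial ideal of ${\cal I}_r$ is spanned by the monomials $t^{[\la]}$ with $\omega(\la)<r$. Consequently the monomials with $\omega(\la)\ge r$ form a basis of the homogeneous coordinate ring of $Z_r$.
\end{theorem}
{\bf Proof.} In each degree the dimension of $\Lambda/(I_r\cap\Lambda)$ is the number of $r$-standard partitions. By Proposition~\ref{lower} all partitions with $\omega(\la)\ge r$ are $r$-standard. Summing the bounds of Proposition~\ref{upper} over $\rho=r,\ldots,k$ we see that there are no others. This proves the first statement.

Substitute $t_0=1$, and substitute the $j$-th elementary symmetric polynomial for $t_j$. This identifies the forms of degree $a$ in $t_0,\ldots,t_n$ with $P_a\cap\Lambda$, and the degree $a$ part of ${\cal I}_r$ with $I_r\cap P_a\cap\Lambda$. The monomial $t^{[\la]}$ goes to $M_\la$ plus lower terms. The exponent of $t_j$ in $t^{[\la]}$ is $\la_j-\la_{j+1}$, where $\la_0=a$ and $\la_{n+1}=0$. So our order on monomials corresponds to the lexicographic order on partitions. Finally, a symmetric polynomial with leading exponent $\la$ belongs to $P_a$ if and only if $\la_1\le a$. Hence the second statement follows from the first one.

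\begin{theorem}\label{hilb}
The ideal ${\cal I}_r$ has no nonzero elements of degree $a\le k$. For $a>k$ the character of its degree $a$ part with respect to the weight equals
\begin{equation}\label{char}
\sum_{\rho=0}^{r-1}\ \sum_{\g}\ q^{|\g|+\rho(n-m\rho-n_0)}\qbin{ma+\rho-j(\g)}{\rho}.
\end{equation}
The inner sum is over the sequences $\g=(n_0,\ldots,n_{a-\rho})$ of nonnegative integers such that
$$
\sum_i n_i=n-m\rho,\qquad n_i+n_{i+1}<m,
$$
and we put $|\g|=\sum_i in_i$ and $j(\g)=n_1+\ldots+n_{a-\rho-1}$. The same sum taken over $\rho=r,\ldots,k$ is the character of the degree $a$ part of the coordinate ring of $Z_r$.
\end{theorem}
{\bf Proof.} The first statement follows from Theorem~\ref{bounded}(ii), since $I_r\subset I_k$. The rest follows from Theorem~\ref{main} and Lemma~\ref{count}.

\medskip

Up to a shift, (\ref{char}) is the $SL_2$-character. So it determines how many linearly independent covariants of each degree and order vanish on $Z_r$. At $q=1$ it gives the Hilbert function.

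\begin{corollary}\label{least}
Let $s=n-mr$. The least degree of a hypersurface containing $Z_r$ equals
$$
r-1+2\left\lceil\frac{s+1}{m-1}\right\rceil .
$$
\end{corollary}
{\bf Proof.} The largest possible sum of a sequence $(n_0,\ldots,n_b)$ satisfying (\ref{adm}) is $(m-1)(\lfloor b/2\rfloor+1)$. Hence the term with a given $\rho$ in (\ref{char}) is nonzero if and only if
$$
a\ge\rho-2+2\left\lceil\frac{n-m\rho}{m-1}\right\rceil .
$$
The right-hand side decreases as $\rho$ grows. At $\rho=r-1$ it takes the stated value, which is greater than $k$ by (\ref{pd}). The corollary follows.

\medskip

For example, let $m=2$, so that $Z_r$ consists of the forms with $r$ double roots. The least degree is $a=r+2s+1$. In this degree only $\rho=r-1$ and $\g=(1,0,1,\ldots,0,1)$ contribute to (\ref{char}). Thus the equations of least degree form the representation
$$
{\rm Sym}^{r-1}\bigl({\rm Sym}^{2r+3s+2}\,\C^2\bigr).
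$$
For $r=1$ this is the discriminant. For $r=2$, $s=0$ it is the sextic covariant of the binary quartic. The following table lists some other values given by Theorem~\ref{hilb}.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Root multiplicities & Least degree & Number of equations\\
\hline
$(2,2,1)$ & 5 & 10\\
$(2,2,1,1)$ & 7 & 13\\
$(3,3)$ & 3 & 29\\
$(3,3,1)$ & 3 & 10\\
$(2,2,2,1)$ & 6 & 78\\
$(2,2,2,1,1)$ & 8 & 120\\
\hline
\end{tabular}
\end{center}

\section{Equitable colourings}\label{sec6}

A partition of an $n$-element set into $k$ classes is called \emph{equitable} if every class has size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. In this section $n$ and $k$ are arbitrary positive integers. The nonsymmetric part of Theorem~\ref{bounded} has the following reformulation.

\begin{theorem}\label{hs}
Let $f\in\C[x_1,\ldots,x_n]$ be a nonzero polynomial of degree less than $k$ in each variable. Then there are an equitable partition $\{1,\ldots,n\}=B_1\sqcup\ldots\sqcup B_k$ and distinct numbers $z_1,\ldots,z_k$ such that $f$ does not vanish at the point with $x_i=z_j$ for $i\in B_j$.
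\end{theorem}
{\bf Proof.} Put $m=\lceil n/k\rceil$. The case $m=1$ is obvious, so let $m\ge2$. Multiply $f$ by the Vandermonde determinant in $mk-n<k$ new variables. By Theorem~\ref{bounded}(i) the product is nonzero at a generic point of some component of $X_k\subset\C^{mk}$. The new variables take distinct values at this point. Removing them we obtain the required partition.

\medskip

Let $G$ be a graph with maximal degree $\Delta<k$, and take $f_G=\prod(x_i-x_j)$, the product over its edges. Then Theorem~\ref{hs} becomes the Hajnal--Szemer\'edi theorem \cite{HS}, which says that $G$ has an equitable proper $k$-colouring. The polynomial $f_G$ is a standard tool in graph theory (see \cite{Alon}). Allowing other polynomials gives a stronger statement.

\begin{corollary}
Let $G$ be a graph with maximal degree $\Delta$. Let ${\cal M}_1,\ldots,{\cal M}_p$ be matroids on its vertex set which are representable over $\C$. Suppose that the vertex set is a union of $\chi_i$ independent sets of ${\cal M}_i$. If $k>\Delta+\sum_i(\chi_i-1)$, then there is an equitable partition into $k$ classes which are independent in $G$ and in all the matroids ${\cal M}_i$.
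\end{corollary}
{\bf Proof.} Let ${\cal M}_i$ be represented by vectors $u_v$. Consider the matrix with the rows $u_v\otimes(1,x_v,\ldots,x_v^{\chi_i-1})$. Partition the vertices into $\chi_i$ independent sets, and let $x_v$ be the number of the set containing $v$. At this point the rows are linearly independent. Hence some maximal minor $F_i$ is a nonzero polynomial. It has degree at most $\chi_i-1$ in each variable, and it vanishes whenever the variables of a dependent set coincide. It remains to apply Theorem~\ref{hs} to $f_GF_1\cdots F_p$.

\section*{Concluding Remarks}

We have determined the initial ideals and the Hilbert functions of the coincident root loci of type $(m^r,1^s)$. These are exactly the loci whose ideals in the space of roots are invariant under the Dunkl operators. Our method does not apply to partitions with two different parts greater than $1$, and Cayley's problem is not settled here for them. We also have not determined the minimal generators and the syzygies of ${\cal I}_r$. For perfect powers they are described in \cite{RSWY}.

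It would be interesting to find a proof of Theorem~\ref{hs} which does not use the $S_n$-symmetry. Such a proof might apply to the list version of the Hajnal--Szemer\'edi theorem conjectured in \cite{KPW}.

\end{document}
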